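\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ph}{p_{\mathrm h}}
\newcommand{\pb}{p_{\mathrm b}}
\newcommand{\eh}{e_{\mathrm h}}
\newcommand{\eb}{e_{\mathrm b}}
\newcommand{\ah}{a_{\mathrm h}}
\newcommand{\ab}{a_{\mathrm b}}
\newcommand{\sh}{s_{\mathrm h}}
\newcommand{\Qh}{Q_{\mathrm h}}
\newcommand{\fh}{f^{\mathrm S}_{\mathrm h}}
\newcommand{\xih}{\xi_{\mathrm h}}
\newcommand{\mH}{\mathcal H}
\newcommand{\rL}{{\mathrm L}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the guaranteed wave-speed bounds for the
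  Euler equations with a composite equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the theorem of Favrie and Maier
  that bounds the extremal wave speeds in the Riemann problem for the Euler
  equations when a barotropic term is added to a convex pressure law. The
  proof rests on one estimate for a single shock, which is the same for
  compression and expansion, and on the monotonicity of either the velocity
  or the pressure across the Riemann fan. It uses no entropy condition and
  no information on the solvability of the full Hugoniot relation. It also
  gives a stronger result: the factor two in front of the barotropic term
  is replaced by one, which is optimal.
\end{abstract}

{\small
\noindent\textbf{Key words.} Riemann problem, Euler equations, nonconvex
equation of state, wave-speed bounds, Hugoniot relation, trapezoidal rule

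\smallskip
\noindent\textbf{MSC codes.} 35L65, 35L67, 35Q31, 76L05
\par}

\section{Introduction}
The subject of this paper is the Riemann problem for the compressible Euler
equations with a pressure $p=\ph+\pb$. The hydrodynamical part $\ph$ is a
convex equation of state, and the barotropic part $\pb$ is a non-decreasing
function of the density. Their sum need not be convex, so an outer wave may
consist of several shocks and fans. Favrie and Maier \cite[Thm.~2.1]{FM}
showed that the extremal speeds can nevertheless be bounded in terms of the
shock curves of $\ph$ and the sound speed of $\pb$. Our aim is a simpler
proof of their theorem. We first place the theorem in context and describe
the existing proof, and then explain what replaces it.

\subsection{Riemann problems and wave-speed estimates}
An upper bound on the speeds in a Riemann fan is an input of HLL fluxes
\cite{HLL} and of invariant-domain-preserving schemes \cite{GPinv}. For
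ideal and covolume gases such a bound is due to Guermond and Popov
\cite{GPspeed}, and Toro, M\"uller, and Siviglia \cite{TMS} give direct
estimates for several systems. General closures are handled in
\cite{CGP,GT} by estimating the speeds of a surrogate problem. The exact
fan of a nonconvex closure is harder to control, because it may contain
expansive shocks, compressive fans, and composite waves \cite{Wendroff,MP}.
The theorem of \cite{FM} covers all of these.

\subsection{The existing proof}
The only proof known to us is the original one
\cite[Sects.~3 and~4.1]{FM}. It passes through about twenty intermediate
statements, treating compressive shocks, expansive shocks, fans, and
composite waves in turn, and then three configurations of the two outer
waves. Its main difficulty is that the barotropic contribution to a shock
speed depends on the unknown volume behind the shock. For compressive
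shocks this is overcome by a secant argument, under a uniqueness hypothesis
on the full Hugoniot relation \cite[Lem.~3.15]{FM}. For expansive shocks a
different argument is used, based on the Ole\u{\i}nik--Liu chord condition
\cite[Lem.~3.22]{FM}.

\subsection{Present approach and main contributions}
We keep two ideas of \cite{FM}. A shock is compared with the hydrodynamical
shock that has the same value of $\ph$ behind it, and its strength is
controlled by the initial jump in velocity or in pressure. The new points
are the following.
\begin{itemize}
  \item[--]
    The volume behind the leading shock has to be located only if the mass
    flux of that shock exceeds the hydrodynamical bound. In that case the
    conservation of mass and momentum locates it at once. This removes the
    secant argument, the uniqueness hypothesis, and the chord condition.
  \item[--]
    The two Hugoniot relations differ by the error of the trapezoidal rule
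    for $\pb$, which does not change when a linear function is added to
    $\pb$. Using this freedom, one inequality compares both the velocity
    jumps and the mass fluxes, for shocks of either kind.
  \item[--]
    The resulting bound, Theorem~\ref{thm:sharp}, contains that of
    \cite{FM}. It has the optimal constant one in place of two, and it is
    evaluated without the expansive branch of the Hugoniot curve.
\end{itemize}
The iteration for regular waves in \cite[Thm.~2.3]{FM} is a separate result
and is not considered here.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the notation and states the theorem of
\cite{FM} and its sharper form. Section~\ref{sec:comparison} lists the
assumptions, proves the classical facts that we need about $\ph$, and
establishes the estimate for a single shock. Section~\ref{sec:matching}
completes the proof. Section~\ref{sec:numerics} compares the two bounds on
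examples, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Notation}
\label{sec:prelim}
We consider the system
\begin{equation}
  \label{eq:euler}
  \partial_t\rho+\partial_x(\rho u)=0,\qquad
  \partial_t(\rho u)+\partial_x(\rho u^2+p)=0,\qquad
  \partial_t\mathcal E+\partial_x\big(u(\mathcal E+p)\big)=0,
\end{equation}
with $\mathcal E=\rho\,(e+\frac12u^2)$ and constant initial states $W^\rL$
for $x<0$ and $W^\rR$ for $x>0$, where $W=[\rho,u,p]$. In terms of the
specific volume $v=1/\rho$, the pressure and the specific internal energy
are
\begin{equation*}
  p=\ph+\pb(v),\qquad e=\eh(v,\ph)+\eb(v),\qquad \pb=-\eb'.
\end{equation*}
The sound speed $a$ satisfies $a^2=\ah^2+\ab^2$, where $\ah$ is the sound
speed of the hydrodynamical part and $\ab^2(v)=-v^2\pb'(v)$. The letter
$\pi$ stands for a value of $\ph$; it ranges over $(-p_\infty,\infty)$ for
a constant $p_\infty$. The assumptions \eqref{A0}--\eqref{A2} on the two
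parts are given in Section~\ref{sec:assumptions}.

\subsection{A review of the wave structure}
\label{sec:review}
A left-facing \emph{shock} with front state $W_0$, back state $W_1\ne W_0$,
and mass flux $Q\ge0$ has speed $u_0-v_0Q$ and satisfies
\begin{gather}
  \label{eq:jump}
  u_0-u_1=Q\,(v_0-v_1),\qquad p_1-p_0=Q^2\,(v_0-v_1),
  \\
  \label{eq:RH}\tag{RH}
  e_1-e_0+\tfrac12(p_1+p_0)(v_1-v_0)=0.
\end{gather}
In particular $v_1\neq v_0$. A left-facing \emph{fan} follows an isentrope
with $\dd u=(a/v)\,\dd v$, and its head has speed $u_0-a(W_0)$.

A \emph{left wave} is a finite sequence of states
$W^\rL=W_0,W_1,\dots,W_n$, each joined to the next by a left-facing shock
or fan, with ordered speeds. As in \cite[Def.~3.25]{FM}, it is
\emph{compressive} if $\ph$ is non-decreasing and $v$ is non-increasing
along the sequence, and \emph{expansive} if both monotonicities are
reversed. The leftmost speed $\lambda_1^-$ is the speed of the shock, or of
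the head of the fan, that joins $W_0$ to $W_1$. For $n=0$ we set
$\lambda_1^-=u^\rL-a(W^\rL)$. Right waves and the rightmost speed
$\lambda_3^+$ are defined by the reflection $(x,u)\mapsto(-x,-u)$. A
\emph{solution} of the Riemann problem consists of a left wave and a right
wave whose final states have the same $u$ and the same $p$; these two
states meet at the contact discontinuity. Solutions need not be unique.

The bounds are expressed through the shock curves of $\ph$ alone. For a
state $W$ with volume $v$ and hydrodynamical pressure $\ph$, let
$\xih=\xih(\pi;W)$ be the solution of
\begin{equation}
  \label{eq:RHh}\tag{RH$_{\mathrm h}$}
  \eh(\xih,\pi)-\eh(v,\ph)+\tfrac12(\pi+\ph)(\xih-v)=0.
\end{equation}
The hydrodynamical mass flux $\Qh=\Qh(\pi;W)>0$ and the shock function
$\fh=\fh(\pi;W)$ are defined, on both sides of $\pi=\ph$, by
\begin{equation}
  \label{eq:jumph}
  \pi-\ph=\Qh^2\,(v-\xih),\qquad \fh=\Qh\,(v-\xih),
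\end{equation}
together with $\Qh(\ph;W)=\ah(W)/v$. Lemma~\ref{lem:hugoniot} shows that
these functions are well defined and that $\Qh$ and $\fh$ increase strictly
with $\pi$.

\subsection{Strategy and main result}
Below, $K$ is one of the two sides $\rL$, $\rR$, and $K'$ is the other one.
The result to be proved is the following.

\begin{theorem}[General wave-speed bounds {\cite[Thm.~2.1]{FM}}]
  \label{thm:main}
  Assume \eqref{A0}--\eqref{A2}, and consider a solution of the Riemann
  problem for \eqref{eq:euler} in which each outer wave is compressive or
  expansive. For $K=\rL,\rR$ let $\bar q^K$ and $\underline q^K$ solve
  \begin{equation*}
    \fh(\bar q^K;W^K)=\max(u^\rL-u^\rR,0),\qquad
    \fh(\underline q^K;W^K)=\min(u^\rL-u^\rR,0),
  \end{equation*}
  and set
  \begin{equation}
    \label{eq:pressures}
    \bar P^K=\max\big\{\bar q^K,\;p^{K'}-\pb(v^K)\big\},\qquad
    \underline P^K=\min\big\{\underline q^K,\;p^{K'}-\pb(v^K)\big\}.
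  \end{equation}
  With $\bar Q^K=\Qh(\bar P^K;W^K)$ and
  $I^K=\big[\xih(\bar P^K;W^K),\,\xih(\underline P^K;W^K)\big]$ we then
  have
  \begin{equation}
    \label{eq:main}
    \begin{aligned}
      \lambda_1^-&\ge u^\rL-v^\rL
      \Big((\bar Q^\rL)^2+2\max_{\tau\in I^\rL}
      \frac{\ab^2(\tau)}{\tau^2}\Big)^{1/2},
      \\
      \lambda_3^+&\le u^\rR+v^\rR
      \Big((\bar Q^\rR)^2+2\max_{\tau\in I^\rR}
      \frac{\ab^2(\tau)}{\tau^2}\Big)^{1/2}.
    \end{aligned}
  \end{equation}
\end{theorem}

In \cite{FM} the products $v^\rL\bar Q^\rL$ and $v^\rR\bar Q^\rR$ are
written as $u^\rL-\bar\lambda^-_{1,\mathrm h}$ and
$\bar\lambda^+_{3,\mathrm h}-u^\rR$. There, as here, the statement
presupposes that the pressures \eqref{eq:pressures} exist and lie in the
domain of $\xih$. We obtain it from a sharper statement in which the lower
pressure does not occur.

\begin{theorem}[Wave-speed bounds with constant one]
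  \label{thm:sharp}
  Assume \eqref{A0}--\eqref{A2}, and consider a solution in which each
  outer wave is compressive or expansive. For $K=\rL,\rR$ let $\bar P^K$ be
  any pressure with
  \begin{equation}
    \label{eq:upper}
    \fh(\bar P^K;W^K)\ge\max(u^\rL-u^\rR,0),\qquad
    \bar P^K-\ph^K\ge\max(p^{K'}-p^K,0).
  \end{equation}
  Set $\bar Q^K=\Qh(\bar P^K;W^K)$, and let $J^K$ be the smallest interval
  containing the three volumes
  \begin{equation}
    \label{eq:J}
    v^K,\qquad
    v^K-\frac{u^\rL-u^\rR}{\bar Q^K},\qquad
    v^K-\frac{p^{K'}-p^K}{(\bar Q^K)^2}.
  \end{equation}
  Then, with $M^K=\max_{\tau\in J^K}\ab^2(\tau)/\tau^2$,
  \begin{equation}
    \label{eq:sharp}
    \lambda_1^-\ge u^\rL-v^\rL\sqrt{(\bar Q^\rL)^2+M^\rL},\qquad
    \lambda_3^+\le u^\rR+v^\rR\sqrt{(\bar Q^\rR)^2+M^\rR}.
  \end{equation}
\end{theorem}

The head of a fan moves at a known speed, so only a leading shock has to be
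estimated. Lemma~\ref{lem:shock} bounds its mass flux in terms of the state
behind it, and Lemma~\ref{lem:monotone} ties that state to the initial
data.

\section{A comparison principle for the left wave}
\label{sec:comparison}
In this section we fix a state $W_0$ with volume $v_0$ and hydrodynamical
pressure $\pi_0$, and we omit it from the arguments of $\xih$, $\Qh$, and
$\fh$.

\subsection{Assumptions on the equation of state}
\label{sec:assumptions}
\begin{definition}[Assumptions on $\ph$ and $\pb$]
  The hydrodynamical part is a complete $C^2$ equation of state on the
  quadrant $v>b$, $\ph>-p_\infty$, where $b\ge0$. It has an entropy $\sh$
  and a temperature $T>0$ with $T\,\dd\sh=\dd\eh+\ph\,\dd v$. The
  barotropic pressure is of class $C^1$. For some constant $e_\circ$,
  \begin{gather}
    \label{A0}\tag{A.0}
    \partial_v\ph\big|_{\sh}=-\ah^2/v^2<0,\qquad
    \partial_v^2\ph\big|_{\sh}>0,
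    \\
    \label{A1}\tag{A.1}
    \partial_v\eh\big|_{\ph}\ge p_\infty,\qquad
    \partial_{\sh}\ph\big|_v>0,\qquad
    \lim_{v\downarrow b}\eh(v,\ph)=e_\circ,
    \\
    \label{A2}\tag{A.2}
    \pb'(v)=-\ab^2(v)/v^2\le0.
  \end{gather}
\end{definition}
These conditions are contained in those with the same labels in \cite{FM},
where they are written for $b=0$; we allow $b>0$ to include a covolume.
They imply
$\partial_{\ph}\eh|_v=T/(\partial_{\sh}\ph|_v)>0$. The further conditions
(A.3)--(A.5) of \cite{FM}, which concern composite waves, are not needed.

\subsection{The hydrodynamical Hugoniot curve}
Equation \eqref{eq:RHh} reads $\mH(\xih,\pi)=0$, where
\begin{equation*}
  \mH(v,\pi):=\eh(v,\pi)-\eh(v_0,\pi_0)+\tfrac12(\pi+\pi_0)(v-v_0).
\end{equation*}
Since $\min(\pi,\pi_0)>-p_\infty$, assumption \eqref{A1} gives
\begin{equation}
  \label{eq:slope}
  \partial_v\mH(v,\pi)\;\ge\;p_\infty+\tfrac12(\pi+\pi_0)
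  \;>\;\tfrac12|\pi-\pi_0|.
\end{equation}
The next lemma does not involve $\pb$ and belongs to the classical theory
of Bethe, Weyl, and Smith \cite{Bethe,Weyl,Smith}, on which \cite{FM} also
relies. We prove it to keep the paper self-contained. The argument along a
chord is Weyl's; see also \cite[Sect.~65]{CF}.

\begin{lemma}[Classical properties]
  \label{lem:hugoniot}
  For every $\pi>-p_\infty$ the function $\mH(\cdot,\pi)$ has exactly one
  zero $\xih(\pi)$, and $v_0-\xih(\pi)$ has the sign of $\pi-\pi_0$. The
  functions $\Qh$ and $\fh$ are continuous and strictly increasing.
\end{lemma}
\begin{proof}
  \emph{The curve.} By \eqref{eq:slope}, $\mH(\cdot,\pi)$ increases
  strictly to $+\infty$. Its limit at $b$ is negative, because \eqref{A1}
  gives $\eh(v_0,\pi_0)\ge e_\circ+p_\infty(v_0-b)$. Hence it has a unique
  zero, which is a $C^1$ function of $\pi$. The claim about the sign holds
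  because $\mH(v_0,\pi)=\eh(v_0,\pi)-\eh(v_0,\pi_0)$ has the sign of
  $\pi-\pi_0$. The identity
  \begin{equation}
    \label{eq:dH}
    \dd\mH=T\,\dd\sh
    +\tfrac12\big[(v-v_0)\,\dd\pi-(\pi-\pi_0)\,\dd v\big]
  \end{equation}
  shows that the curve is tangent to the isentrope at $(v_0,\pi_0)$. Thus
  $\xih'(\pi_0)=-v_0^2/\ah^2(W_0)$, and $\Qh$ is continuous at $\pi_0$ as
  well as elsewhere.

  \emph{The mass flux.} Let $\pi_1$ lie strictly between $\pi_0$ and
  $\pi_2$, and parametrize the chord from $(v_0,\pi_0)$ to
  $(\xih(\pi_2),\pi_2)$ by $v$. The bracket in \eqref{eq:dH} vanishes along
  the chord, so $\mH'=T\sh'$. Moreover $\ph(v,\sh(v))$ is affine in $v$.
  Differentiating it twice at a point where $\sh'=0$ gives
  $\partial_v^2\ph+\sh''\,\partial_{\sh}\ph=0$, hence $\sh''<0$. Every
  interior critical point of $\mH$ on the chord is therefore a strict local
  maximum. As $\mH$ vanishes at both ends, it is positive in between. The
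  point $(w,\pi_1)$ of the chord thus satisfies $w>\xih(\pi_1)$, and
  \begin{equation*}
    \Qh(\pi_1)^{-2}-\Qh(\pi_2)^{-2}=\frac{w-\xih(\pi_1)}{\pi_1-\pi_0}
  \end{equation*}
  has the sign of $\pi_1-\pi_0$, which is that of $\pi_2-\pi_1$. So $\Qh$
  increases strictly on both sides of $\pi_0$.

  \emph{The shock function.} For $\pi\le\pi_0$ the claim now follows from
  $\fh=(\pi-\pi_0)/\Qh$. For $\pi\ge\pi_0$ we have $\fh\ge0$ and, by
  \eqref{eq:RHh},
  \begin{equation*}
    (\fh)^2=(\pi-\pi_0)(v_0-\xih)
    =2\big[\eh(\xih,\pi)-\eh(v_0,\pi_0)+\pi_0\,(\xih-v_0)\big].
  \end{equation*}
  Let $\pi_0\le\pi_1<\pi_2$. If $\xih(\pi_2)\le\xih(\pi_1)$, the middle
  expression gives $\fh(\pi_1)<\fh(\pi_2)$. Otherwise the last expression
  does, since it increases strictly with both $\xih$ and $\pi$.
\end{proof}

\subsection{Left shock}
We now compare a shock of the full system with the hydrodynamical one.

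\begin{lemma}[Shock comparison]
  \label{lem:shock}
  Let a compressive or expansive shock with mass flux $Q$ join $W_0$ to a
  state $W_1$ with hydrodynamical pressure $\pi_1$. If $-\pb'\le M$ between
  $v_0$ and $v_1$, then
  \begin{equation}
    \label{eq:comparison}
    |\fh(\pi_1)|\le|u_0-u_1|
    \qquad\text{and}\qquad
    Q^2\le\Qh(\pi_1)^2+M.
  \end{equation}
\end{lemma}
\begin{proof}
  Set
  \begin{equation*}
    \delta=|v_1-v_0|,\qquad
    k=\frac{|\pi_1-\pi_0|}{\delta},\qquad
    g=\frac{|\pb(v_1)-\pb(v_0)|}{\delta}\in[0,M].
  \end{equation*}
  Both $\ph$ and $\pb$ change in the direction opposite to $v$, so
  \eqref{eq:jump} gives $Q^2=k+g$. If $k=0$, both claims are immediate. Let
  $k>0$. Since $\eb'=-\pb$, condition \eqref{eq:RH} says that
  $\mH(v_1,\pi_1)=R[\pb]$, where
  \begin{equation*}
    R[\phi]:=\int_{v_0}^{v_1}
    \Big(\phi(\tau)-\frac{\phi(v_0)+\phi(v_1)}2\Big)\,\dd\tau
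  \end{equation*}
  is the error of the trapezoidal rule. For monotone $\phi$ the integrand
  is at most $\frac12|\phi(v_1)-\phi(v_0)|$ in modulus. Between $v_0$ and
  $v_1$, the function $\pb(\tau)$ is non-increasing and varies by
  $g\delta$, whereas $\pb(\tau)+M\tau$ is non-decreasing and varies by
  $(M-g)\delta$. The two have the same error $R$. Therefore
  \begin{equation*}
    |\mH(v_1,\pi_1)|\le\tfrac12\theta\delta^2,
    \qquad \theta:=\min(g,\,M-g).
  \end{equation*}
  On the other hand, \eqref{eq:slope} gives
  $|\mH(v_1,\pi_1)|\ge\frac12k\delta\,|v_1-\xih(\pi_1)|$. By the triangle
  inequality,
  \begin{equation*}
    \tilde\delta:=|v_0-\xih(\pi_1)|\le\frac{k+\theta}{k}\,\delta.
  \end{equation*}
  We insert this into \eqref{eq:jumph}, using first $\theta\le g$ and then
  $\theta\le M-g$:
  \begin{equation*}
    \fh(\pi_1)^2=k\delta\tilde\delta\le(k+g)\,\delta^2=(u_0-u_1)^2,
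    \qquad
    \Qh(\pi_1)^2=\frac{k\delta}{\tilde\delta}
    \ge\frac{k^2}{k+\theta}\ge k-\theta\ge Q^2-M.
    \qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  The first inequality in \eqref{eq:comparison}, and the bound on $R[\pb]$
  in terms of $g$ from which it follows, are due to
  \cite[Lem.~3.8, Prop.~3.12, Lem.~3.20]{FM}. The bound in terms of $M-g$
  is the additional ingredient that yields the second inequality.
\end{remark}

\section{Matching conditions}
\label{sec:matching}
The continuity of $u$ and $p$ at the contact enters only through the next
lemma. It condenses the sign considerations made in
\cite[Props.~4.1--4.3]{FM}.

\begin{lemma}[Velocity or pressure is monotone]
  \label{lem:monotone}
  Let each outer wave be compressive or expansive, and list the states of
  the solution from $W^\rL$ to $W^\rR$. Then at least one of $u$ and $p$ is
  monotone along the list.
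\end{lemma}
\begin{proof}
  Across each shock or fan, $p=\ph+\pb$ changes in the direction opposite
  to $v$, by hypothesis and \eqref{A2}. By Section~\ref{sec:review}, $u$
  changes in the same direction as $v$ in the left wave, and in the
  opposite direction in the right wave. Read from left to right, the weak
  monotonicities are therefore
  \begin{equation*}
    \begin{array}{l|cc}
      &\text{left wave}&\text{right wave}\\\hline
      \text{compressive}&u\searrow,\ p\nearrow&u\searrow,\ p\searrow\\
      \text{expansive}&u\nearrow,\ p\searrow&u\nearrow,\ p\nearrow
    \end{array}
  \end{equation*}
  Neither quantity jumps at the contact. Hence $u$ is monotone if the two
  waves are of the same kind, and $p$ is monotone otherwise.
\end{proof}

The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two sides and preserves
$u^\rL-u^\rR$, so it suffices to prove both theorems for $K=\rL$. We take
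$W_0=W^\rL$ in Section~\ref{sec:comparison}, drop the superscript $K$, and
write $\Delta u=u^\rL-u^\rR$ and $\Delta p=p^\rR-p^\rL$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  By \eqref{eq:jumph} and \eqref{eq:upper},
  \begin{equation}
    \label{eq:leftend}
    v_0-\xih(\bar P)=\frac{\fh(\bar P)}{\bar Q}
    =\frac{\bar P-\pi_0}{\bar Q^2}
    \ge\max\Big\{0,\frac{\Delta u}{\bar Q},\frac{\Delta p}{\bar Q^2}\Big\}.
  \end{equation}
  Thus $\min J\ge\xih(\bar P)>b$, and $M=\max_J(-\pb')$ is well defined.
  Write $\lambda_1^-=u_0-v_0Q$ with $Q\ge0$. We have to show that
  $Q^2\le\bar Q^2+M$, and for this we may assume $Q\ge\bar Q$.

  If the left wave is trivial or begins with a fan, then
  $Q^2=\Qh(\pi_0)^2-\pb'(v_0)\le\bar Q^2+M$, because $\pi_0\le\bar P$ and
  $v_0\in J$.

  Otherwise it begins with a shock of mass flux $Q$, leading to a state
  $W_1$. By \eqref{eq:jump} and Lemma~\ref{lem:monotone} there is
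  $t\in[0,1]$ such that
  \begin{equation}
    \label{eq:alternative}
    Q\,(v_0-v_1)=u_0-u_1=t\,\Delta u
    \qquad\text{or}\qquad
    Q^2\,(v_0-v_1)=p_1-p_0=t\,\Delta p.
  \end{equation}
  Since $Q\ge\bar Q$, the volume $v_1$ lies between $v_0$ and one of the
  other two volumes in \eqref{eq:J}. So $v_1\in J$, and
  Lemma~\ref{lem:shock} applies with the present $M$.

  Next, $\pi_1\le\bar P$. For an expansive shock this follows from
  $\pi_1\le\pi_0$. For a compressive shock, the two cases of
  \eqref{eq:alternative} give, respectively,
  \begin{equation*}
    \fh(\pi_1)\le u_0-u_1=t\,\Delta u\le\fh(\bar P)
    \qquad\text{or}\qquad
    \pi_1-\pi_0\le p_1-p_0=t\,\Delta p\le\bar P-\pi_0.
  \end{equation*}
  Here the first chain starts with \eqref{eq:comparison}, the second starts
  with \eqref{A2}, and both end with \eqref{eq:upper}. As $\fh$ is strictly
  increasing, either chain implies $\pi_1\le\bar P$. Finally,
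  \eqref{eq:comparison} and the monotonicity of $\Qh$ give
  \begin{equation*}
    Q^2\le\Qh(\pi_1)^2+M\le\bar Q^2+M.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We have $p^\rR-\pb(v_0)=\pi_0+\Delta p$, and $\fh$ is strictly increasing
  with $\fh(\pi_0)=0$. Hence the pressure $\bar P$ of \eqref{eq:pressures}
  satisfies \eqref{eq:upper}, while
  $\fh(\underline P)\le\min(\Delta u,0)$ and
  $\underline P-\pi_0\le\min(\Delta p,0)$. In particular
  $\underline Q:=\Qh(\underline P)\le\bar Q$, so that
  \begin{equation*}
    v_0-\xih(\underline P)=\frac{\fh(\underline P)}{\underline Q}
    =\frac{\underline P-\pi_0}{\underline Q^2}
    \le\min\Big\{0,\frac{\Delta u}{\bar Q},\frac{\Delta p}{\bar Q^2}\Big\}.
  \end{equation*}
  Together with \eqref{eq:leftend} this says that $J\subset I$. Thus
  \eqref{eq:sharp} implies \eqref{eq:main}, even with the factor $2$
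  replaced by $1$.
\end{proof}

\begin{remark}
  The passage from a lower bound on $Q$ to a bound on $v_1$ also occurs,
  for expansive shocks, in \cite[Lem.~3.22]{FM}. There the lower bound is
  supplied by the chord condition. Here it is available for every shock,
  because a shock with $Q<\bar Q$ already satisfies the conclusion.
\end{remark}

\begin{remark}
  When the lower pressure in \eqref{eq:pressures} does not exist,
  \cite[Rem.~2.2]{FM} resorts to an a priori bound on the volume.
  Theorem~\ref{thm:sharp} applies unchanged in that case. An a priori bound
  can still be used: the proof needs $-\pb'\le M$ only at $v_0$ and, for a
  leading shock, between $v_0$ and $v_1$, so $J$ may be intersected with
  any closed interval known to contain these volumes.
\end{remark}

\section{Numerical illustrations}
\label{sec:numerics}
The examples in this section play no role in the proofs.

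\subsection{A case of equality}
Let $\ph$ be an ideal gas and let $\pb(v)=c-Mv$ with $M>0$. Take initial
states with equal densities and pressures, and with $u^\rR-u^\rL$ small and
positive. The total pressure is convex along isentropes, and the problem is
solved by two fans. The choice $\bar P^K=\ph^K$ satisfies \eqref{eq:upper}
and agrees with \eqref{eq:pressures}. It gives
\begin{equation*}
  v^K\sqrt{(\bar Q^K)^2+M^K}=\sqrt{\ah^2(W^K)+\ab^2(v^K)}=a(W^K),
\end{equation*}
so both bounds in \eqref{eq:sharp} are attained. The coefficient one in
front of $M^K$ therefore cannot be lowered.

\subsection{Composite wave test cases}
The configurations C7--C12 of \cite[Sect.~5]{FM} each have at least one
composite outer wave. They use an ideal gas with $\gamma=1.4$ and a
barotropic bump, for which
\begin{equation*}
  \Qh(\pi;W)^2=\rho\,(1.2\,\pi+0.2\,\ph),\qquad
  \frac{\ab^2(v)}{v^2}
  =\frac{0.01\,\rho^2}{\big((\rho-1)^2+0.01\big)^{3/2}}.
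\end{equation*}
The second function has a single maximum, of about $10.067$ at
$\rho\approx1.0067$, so $M^K$ can be read off from the endpoints of $J^K$.
Table~\ref{tab:composite} compares the resulting estimates of
$\lambda_{\max}=\max(|\lambda_1^-|,|\lambda_3^+|)$.

\begin{table}[ht]
  \centering
  \begin{tabular}{lcrrrr}
    \toprule
    &exact&\multicolumn{2}{c}{bound \eqref{eq:main}}
    &\multicolumn{2}{c}{bound \eqref{eq:sharp}}\\
    \midrule
    C7 &2.80&4.52&$+61\%$ &3.29&$+17\%$\\
    C8 &2.26&3.66&$+62\%$ &2.73&$+21\%$\\
    C9 &2.87&4.60&$+60\%$ &3.37&$+17\%$\\
    C10&2.46&4.35&$+76\%$ &3.16&$+28\%$\\
    C11&3.18&8.84&$+178\%$&6.36&$+100\%$\\
    C12&2.81&4.58&$+63\%$ &3.34&$+19\%$\\
    \bottomrule
  \end{tabular}
  \caption{The maximal wave speed, its two bounds, and their relative
  excess. The exact speeds, the values of \eqref{eq:main}, and the
  pressures $\bar P^K$ used in \eqref{eq:sharp} are those reported in
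  \cite{FM}.}
  \label{tab:composite}
\end{table}

\section{Conclusion}
\label{sec:conclusion}
Beyond the classical theory of the convex part $\ph$, the wave-speed bounds
of Favrie and Maier need only a trapezoidal-rule estimate for one shock and
the monotonicity of $u$ or $p$ across the fan. The same argument halves the
barotropic term under the square root. Because no entropy condition is
used, the bounds hold for every solution with compressive or expansive
outer waves, whichever admissibility criterion selects it. The sign
condition \eqref{A2} enters both Lemma~\ref{lem:shock} and
Lemma~\ref{lem:monotone}, so the question raised in \cite{FM} about
closures with a spinodal region is left open.

\end{document}
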